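\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\nukc}{\textsf{NU$k$C}\xspace}
\newcommand{\trkco}{\textsf{Robust $2$-NU$k$C}\xspace}
\newcommand{\twocol}{\textsf{Two-Color $k$-Center}\xspace}
\newcommand{\greedy}{\textsf{Greedy}\xspace}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Robust $k$-Center with Two Types of Radii\\ via Greedy Clustering and Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In robust $k$-center with two types of radii, one places $k_1$ large and $k_2$ small balls
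in a metric space and dilates them as little as possible so that they cover $m$ points.
Chakrabarty and Negahbani [IPCO 2021, Math.\ Program.\ 2023] gave a $10$-approximation using two
nested runs of the ellipsoid method, and the simplified proof of Jia, Rohwedder, Sheth, and
Svensson [SOSA 2022] keeps both runs. We give a short, self-contained proof of the same theorem
that uses no linear programming. The algorithm is deterministic and consists of greedy
clustering, bipartite matching, and a knapsack table. The analysis rests on one exchange
argument for balls and one for alternating paths.
\end{abstract}

\section{Introduction}\label{sec:intro}

The non-uniform $k$-center (\nukc) problem of Chakrabarty, Goyal, and
Krishnaswamy~\cite{CGK20} asks to cover a metric space with a prescribed number of balls of each
of several radii, after multiplying all radii by a common factor that is as small as possible.
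In \trkco there are two radii $r_1>r_2$, and only $m$ of the points have to be covered.
This paper gives a new proof of the following theorem of Chakrabarty and Negahbani~\cite{CN23}.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time $10$-approximation for {\em \trkco}.
\end{theorem}

The natural linear program for this problem has an unbounded integrality gap, and the proof
in~\cite{CN23} is built around this obstacle. It maps fractional solutions to firefighter
instances on trees. When there is slack in the budget, it rounds them using the structure of
basic solutions~\cite{ABZ16}. Otherwise it guesses a center and solves a well-separated instance.
Each of the two stages runs inside its own ellipsoid method. Jia, Rohwedder, Sheth, and
Svensson~\cite{JRSS22} shorten the analysis by treating the small radius first. They still need
both ellipsoid methods, the tree rounding, the guessed center, and a dynamic program for
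laminar instances. The proof below uses no fractional solutions and no notion of
well-separatedness. The only result it takes from elsewhere is that minimum cost bipartite
matchings can be computed in polynomial time.

\medskip
\noindent
{\bf \em Our Approach.}
We first cluster the points greedily at the small radius. An exchange argument shows that the
small balls may as well be spent on an initial segment of these clusters. Once the length of
the segment is fixed, the large balls have two tasks: reach all but $k_2$ of the clusters in the
segment, and cover enough points outside it. This is a $k$-center problem with one radius and
two colors.

We then cluster each color greedily. By the same exchange argument, a large ball can be traded
for one nearby cluster of each color. What remains is to find a matching with at most $k_1$ edges
between red and blue clusters that is heavy enough on both sides. Although this looks like an
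exact matching problem, it is much easier, because the weights are on the vertices. We show that
the vertices can be grouped in advance into pairs so that every locally optimal matching covers
a union of pairs. Choosing the pairs is a knapsack problem with small weights.

\medskip
\noindent
{\bf \em Related Work.}
Most of our ingredients have appeared before. The greedy routine and the idea of
Lemma~\ref{lem:exchange} are due to Charikar, Khuller, Mount, and Narasimhan~\cite{CKMN01}.
Inamdar and Varadarajan~\cite{IV22} introduced the idea of removing the smallest radius by
guessing a prefix of the greedy order and passing to two colors. Proposition~\ref{prop:prefix} is
a one-step version of their two-phase reduction. Merging two radii that are close, as in our
Case~I, goes back to~\cite{CGK20}.

Lemma~\ref{lem:assign} comes from the matroid center algorithm of Chen, Li, Liang, and
Wang~\cite{CLLW16}, and was abstracted by Anegg, Vargas Koch, and Zenklusen~\cite{AVZ22}.
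Chekuri and Song~\cite[Theorem~19]{CS24} already obtain factor $7$ for two colors from a bipartite
graph on such clusters. They finish with a randomized algorithm for exact weight perfect
matching, a tool brought to colorful $k$-center in~\cite{BIPV19}.

Our contributions are the elementary deterministic algorithm for this matching step
(Lemma~\ref{lem:matching}), which we have not seen elsewhere, and a reduction that is tight enough
for these pieces to give the factor $10$. The alternating path argument is in the style of
Mendelsohn and Dulmage~\cite{MD58}, and the pairs were suggested by the rank profile matrix of
linear algebra~\cite{DPS17}.

For more radii, constant factors were obtained for three types in~\cite{JRSS22} and for four
in~\cite{IV22}. Blauth and Pr\"u{\ss}ner~\cite{BP26} report that Inamdar, Lochet, and Panolan have
recently obtained a constant factor for every fixed number of types. We know that work only
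through this report, which does not state the constant, and so we do not compare with it.

\section{Detailed Description of Our Approach}\label{sec:prelims}

Throughout, $(X,d)$ is a metric space on $n$ points, where distinct points may be at distance zero.
We write $B(u,r)=\{v\in X: d(u,v)\le r\}$. For $S,U\subseteq X$ we write
$B(S,r)=\bigcup_{s\in S}B(s,r)$ and $B_U(S,r)=B(S,r)\cap U$. Two sets \emph{meet} if they
intersect, and otherwise they \emph{miss} each other. We use $S-s$ and $S+s$ for removing and
adding one element.

\begin{definition}[\trkco]
We are given $(X,d)$, radii $r_1>r_2\ge 0$, and $k_1,k_2,m\in\mathbb{N}$. A \emph{solution of
dilation $\rho$} is a pair $S_1,S_2\subseteq X$ with $|S_1|\le k_1$, $|S_2|\le k_2$, and
$|B(S_1,\rho r_1)\cup B(S_2,\rho r_2)|\ge m$. The goal is to minimize $\rho\ge 1$.
\end{definition}

\noindent
The optimal dilation is $1$ or one of the ratios $d(u,v)/r_i$ with $r_i>0$. We can try each of these
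values, scale the radii by it, and keep the best solution found. It is therefore enough to find a
solution of dilation $10$ whenever one of dilation $1$ exists.

\subsection{Greedy Clustering and the Exchange Step}

Algorithm~\ref{alg:greedy} is the routine of~\cite{CKMN01}, run until no points are left.

\begin{algorithm}[ht]
\caption{$\greedy(U,r)$}\label{alg:greedy}
\begin{algorithmic}[1]
\Require A set $U\subseteq X$ and a radius $r\ge 0$
\State $U_1\gets U$ and $i\gets 1$
\While{$U_i\neq\emptyset$}
  \State $p_i\gets$ a point $p\in X$ that maximizes $|B(p,r)\cap U_i|$
  \State $G_i\gets B(p_i,r)\cap U_i$ \Comment{The \emph{core}}
  \State $C_i\gets B(p_i,3r)\cap U_i$ \Comment{The \emph{cluster}}
  \State $U_{i+1}\gets U_i\setminus C_i$ and $i\gets i+1$
\EndWhile
\Ensure The points $p_i$ and the clusters $C_i$
\end{algorithmic}
\end{algorithm}

\noindent
Every core is nonempty, and no point of $B(p_i,3r)$ survives iteration $i$. This gives the
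following.

\begin{fact}
There are at most $n$ clusters, they partition $U$, and the points $p_i$ are distinct.
Moreover, $G_i\subseteq C_i\subseteq B(p_i,3r)$.
\end{fact}

\noindent
The next lemma says that if a set $W$ of points covered by other means misses the core $G_i$, then
one of our balls can be traded for $C_i$ at no loss.

\begin{lemma}[Exchange]\label{lem:exchange}
Fix an iteration $i$ of $\greedy(U,r)$. Let $S\subseteq X$ be nonempty. Let $W\subseteq U$ be a set
that (a) misses $G_i$, and (b) contains every point of $B(S,r)$ that lies in
$C_1\cup\dots\cup C_{i-1}$. Then for some $s\in S$,
\[
|W\cup C_i\cup B_U(S-s,r)|\ \ge\ |W\cup B_U(S,r)|.
\]
\end{lemma}
\begin{proof}
By (b), the points lost in trading $s$ for $C_i$ all lie in $(B(s,r)\cap U_i)\setminus C_i$.
If some $B(s,r)$ with $s\in S$ meets $G_i$, then $B(s,r)\subseteq B(p_i,3r)$, and this trade loses
nothing. Otherwise $G_i$ misses $W\cup B(S,r)$, by (a). Then trading any $s$ gains all of $G_i$, and
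loses at most $|B(s,r)\cap U_i|\le |G_i|$ points by the choice of $p_i$.
\end{proof}

\subsection{Our Idea}

We go through the following version of colorful $k$-center~\cite{BIPV19}.

\begin{definition}[\twocol]
We are given $(X,d)$, a \emph{red} set $P\subseteq X$, a \emph{blue} set $Q\subseteq X$, integer
demands $a$ and $b$, and a budget $k$. A \emph{solution of radius $r$} is a set $S\subseteq X$ with
$|S|\le k$, $|B_P(S,r)|\ge a$, and $|B_Q(S,r)|\ge b$.
\end{definition}

\begin{theorem}\label{thm:twocol}
There is a deterministic polynomial time algorithm that, given a {\em \twocol} instance and a number
$r$ such that a solution of radius $r$ exists, finds a solution of radius $7r$.
\end{theorem}

\noindent
We prove this in Section~\ref{sec:twocol}. In Section~\ref{sec:main} we run $\greedy(X,r_2)$, color
the first $\ell$ points $p_i$ red, and color the points outside the first $\ell$ clusters blue.
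For a suitable $\ell$, the large centers of a solution of dilation $1$ solve this instance with
radius $r_1+r_2$. Theorem~\ref{thm:twocol} then reaches enough red points with radius $7(r_1+r_2)$, and
a further $3r_2$ covers their clusters. The total, $7r_1+10r_2$, is at most $10r_1$ when
$10r_2\le 3r_1$. In the opposite case a small ball dilated by $10$ has radius at least $3r_1$, and
a single run of \greedy solves the problem.

\subsection{Discussion}

The reduction in~\cite{IV22} enlarges $r_1$ to $r_1+3r_2$. In the calculation above this would give
$7r_1+24r_2$, which is too large. We get $r_1+r_2$ by asking whether a large ball meets the core of
a cluster rather than the whole cluster.

We have aimed for a short proof rather than the best constant. Jia, Sheth, and
Svensson~\cite{JSS20} give a $3$-approximation for colorful $k$-center with any constant number of
colors. It can replace Theorem~\ref{thm:twocol} in Section~\ref{sec:main}, with the uncolored points
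as a third color of demand zero. The large radius then becomes $3r_1+6r_2$, and splitting the cases
at $r_1=2r_2$ gives a $6$-approximation. The reduction of~\cite{IV22} combined with~\cite{JSS20} also
gives a factor below $10$. These routes, however, move the work into~\cite{JSS20}, which needs LP
rounding, a separate treatment of well-separated instances, guessed centers, and a decomposition
into dense and sparse parts. We use none of this below.

\section{Approximating \twocol}\label{sec:twocol}

Theorem~\ref{thm:twocol} follows from two lemmas. The first replaces overlapping balls by disjoint
clusters.

\begin{lemma}[cf.~\cite{CLLW16,AVZ22}]\label{lem:assign}
Run $\greedy(U,r)$ and let $S\subseteq X$. One can assign distinct clusters to some of the centers in
$S$, one cluster each, so that the cluster assigned to $s$ meets $B(s,r)$, and the assigned clusters
have total size at least $|B_U(S,r)|$.
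\end{lemma}

\begin{lemma}\label{lem:matching}
Let $H$ be a bipartite graph that has a perfect matching and nonnegative integer vertex weights $w$.
Given $k,a,b$, call a matching \emph{good} if it has at most $k$ edges, its left vertices weigh at
least $a$ in total, and its right vertices weigh at least $b$ in total. If a good matching exists,
one can be found deterministically in time polynomial in the size of $H$ and the total weight.
\end{lemma}

\noindent
We first deduce the theorem and then prove the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:twocol}]
Run $\greedy(P,r)$ and $\greedy(Q,r)$, and pad each list of clusters with empty clusters to length
$2n$. The red list is the left side of $H$, the blue list is the right side, and the weight of a
cluster is its size. Join a red cluster $C$ to a blue cluster $D$ if $C\cup D\subseteq B(x,7r)$ for
some $x\in X$. An empty cluster is adjacent to the entire other side, and at least half of each
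side is empty, so $H$ has a perfect matching.

Let $S$ be a solution of radius $r$, and apply Lemma~\ref{lem:assign} to $S$ once for each color.
A center that receives no cluster of some color is given an unused empty one. Clusters have
diameter at most $6r$, so both clusters of a center $s$ lie in $B(s,7r)$ and are adjacent.
These $|S|$ edges form a good matching. Hence Lemma~\ref{lem:matching} finds a good matching. For each
of its edges, open a point $x$ as in the definition of the edge. Since clusters of one color are
disjoint, this is a solution of radius $7r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:assign}]
We go through $C_1,C_2,\dots$ in order, and either assign or skip each cluster. Let $A$ be the union
of the clusters assigned so far, and let $S'$ be the set of centers still without a cluster. We
maintain $|A\cup B_U(S',r)|\ge |B_U(S,r)|$, which holds at the start.

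At step $i$, let $T=\{s\in S': B(s,r)\text{ meets }C_i\}$. If $T$ is empty, skip $C_i$. Since $S'$
only shrinks, at all times
\begin{equation}\label{eq:skip}
\text{every skipped cluster misses } B(S',r).
\end{equation}
If $T$ is nonempty, apply Lemma~\ref{lem:exchange} to $T$ and $W=A\cup B_U(S'\setminus T,r)$.
Condition (a) holds because $W$ misses $C_i$, and (b) holds by~\eqref{eq:skip}. Assigning $C_i$ to the
center $s\in T$ given by that lemma preserves the inequality. After the last step,
\eqref{eq:skip} gives $B_U(S',r)\subseteq A$, so $|A|\ge|B_U(S,r)|$.
\end{proof}

\medskip
\noindent
{\bf \em Proof of Lemma~\ref{lem:matching}.}
Number the vertices of each side $1,\dots,N$ in order of non-increasing weight, and call this number
the \emph{rank} of the vertex. Let $u_t$ be the left vertex of rank $t$. Let $V(M)$ be the set of
vertices covered by a matching $M$, and let the rank of $M$ be the sum of their ranks.

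Call $M$ \emph{swap-optimal} if no matching has vertex set $V(M)-y+z$, where $y\in V(M)$ and
$z\notin V(M)$ are on the same side and $z$ has smaller rank than $y$. Such a swap lowers the rank of
a matching and keeps a good matching good. So a good matching of minimum rank is swap-optimal.

Call a set of vertices \emph{balanced} if it has equally many vertices on the two sides. Recall that
for matchings $M$ and $M'$, the set $M\sd M'$ consists of disjoint alternating cycles and paths, and
the ends of the paths are exactly the vertices of $V(M)\sd V(M')$.

\begin{proposition}\label{prop:balanced}
If $M$ and $M'$ are swap-optimal, then $V(M)\setminus V(M')$ is balanced.
\end{proposition}
\begin{proof}
Take $y\in V(M)\setminus V(M')$. Let $\Pi$ be the path of $M\sd M'$ that starts at $y$, and let $z$ be
its other end. Suppose $z\in V(M')\setminus V(M)$. Then $\Pi$ has even length, so $y$ and $z$ are on the
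same side. The matchings $M\sd\Pi$ and $M'\sd\Pi$ have vertex sets $V(M)-y+z$ and $V(M')-z+y$.
Whichever of $y,z$ has the smaller rank, one of these contradicts swap-optimality.
Hence $z\in V(M)\setminus V(M')$. Then $\Pi$ has odd length and $z$ is on the side opposite to $y$.
So the paths pair up the left and right vertices of $V(M)\setminus V(M')$.
\end{proof}

For $t=0,\dots,N$, compute a matching $M_t$ of minimum rank among those whose left vertices are
exactly $u_1,\dots,u_t$. This is a minimum cost matching problem, and it is feasible since $H$ has a
perfect matching. Each $M_t$ is swap-optimal: it already uses the $t$ left vertices of smallest rank,
and a swap on the right would contradict minimality. The set $V(M_{t-1})\setminus V(M_t)$ is thus
balanced and has no left vertex, so it is empty. Therefore
\[
V(M_t)=V(M_{t-1})+u_t+v_t
\]
for some right vertex $v_t$. The pairs $\{u_t,v_t\}$ partition the vertices of $H$, although they need
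not be edges.

Call $I\subseteq\{1,\dots,N\}$ \emph{good} if $|I|\le k$, $\sum_{t\in I}w(u_t)\ge a$, and
$\sum_{t\in I}w(v_t)\ge b$. We can find a good set, if there is one, by the knapsack dynamic program:
for $j=0,\dots,N$, record one set $I\subseteq\{1,\dots,j\}$ for each attainable value of the triple
$\big(|I|,\sum_{t\in I}w(u_t),\sum_{t\in I}w(v_t)\big)$. The next proposition therefore completes the
proof of Lemma~\ref{lem:matching}.

\begin{proposition}
If there is a good matching, then there is a good set. From a good set, a good matching can be
computed in polynomial time.
\end{proposition}
\begin{proof}
Let $M$ be good and swap-optimal. By Proposition~\ref{prop:balanced}, $V(M_t)\setminus V(M)$ is balanced
for every $t$. In passing from $t-1$ to $t$, this set gains those of $u_t,v_t$ that are not in $V(M)$,
so it gains both or neither. Thus $V(M)$ is a union of pairs, and their indices form a good set.

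Conversely, let $I$ be good. Start with $M=\emptyset$ and process the indices $t\in I$ in increasing
order, maintaining that $V(M)\subseteq V(M_{t-1})$ when $t$ is reached. Since $V(M)\subseteq V(M_t)$,
the path of $M\sd M_t$ that starts at $v_t$ has both ends in $V(M_t)\setminus V(M)$. So it is an
augmenting path for $M$, and its other end is a left vertex $u_j$ with $j\le t$. Augmenting adds $v_t$ and
$u_j$ to $V(M)$, where $w(u_j)\ge w(u_t)$, and keeps $V(M)\subseteq V(M_t)$. The final matching has $|I|$
edges and is good.
\end{proof}

\section{The Main Algorithm: Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $(S_1,S_2)$ be a solution of dilation $1$, which we use only in the analysis. We find a solution
of dilation $10$ in each of two cases.

\medskip
\noindent
\textbf{Case I: $3r_1\le 10r_2$.}
Run $\greedy(X,r_1)$. Since $|B(S_1\cup S_2,r_1)|\ge m$, Lemma~\ref{lem:assign} shows that some collection
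of at most $k_1+k_2$ clusters contains at least $m$ points. Hence so do the $k_1+k_2$ largest clusters
(or all clusters, if there are fewer). Each lies in a ball of radius $3r_1\le 10r_2\le 10r_1$, so one
dilated ball of either type covers it.

\medskip
\noindent
\textbf{Case II: $3r_1>10r_2$.}
Run $\greedy(X,r_2)$, and let $C_1,\dots,C_h$ be its clusters. For $0\le \ell\le h$, put
$Z_\ell=C_1\cup\dots\cup C_\ell$, and let $\cJ_\ell$ be the \twocol instance on $(X,d)$ with
\[
P=\{p_1,\dots,p_\ell\},\qquad a=\ell-k_2,\qquad Q=X\setminus Z_\ell,\qquad b=m-|Z_\ell|,\qquad k=k_1 .
\]

\begin{proposition}\label{prop:prefix}
For some $\ell$, the set $S_1$ is a solution of radius $r_1+r_2$ for $\cJ_\ell$.
\end{proposition}

\noindent
Assume this for the moment. Run the algorithm of Theorem~\ref{thm:twocol} with $r=r_1+r_2$ on every
$\cJ_\ell$. For some $\ell$ it returns a solution $T_1$ of radius $7r$. Let $T_2=P\setminus B(T_1,7r)$, so
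that $|T_1|\le k_1$ and $|T_2|\le \ell-a=k_2$. Open balls of radius $7r+3r_2$ at $T_1$ and balls of radius
$3r_2$ at $T_2$. Since $C_i\subseteq B(p_i,3r_2)$, they cover all of $Z_\ell$. They also cover at least
$m-|Z_\ell|$ points outside $Z_\ell$, and so at least $m$ points in total. Finally,
$7r+3r_2=7r_1+10r_2\le 10r_1$. This proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Proposition~\ref{prop:prefix}]
Let $W_i=B(S_1,r_1)\cup Z_i$. Start with $S=S_2$, and perform steps $i=1,2,\dots$ until $S$ is empty or
all $h$ steps are done. We maintain that $|W_i\cup B(S,r_2)|\ge m$ after step $i$, which is true for
$i=0$. Step $i$ is one of the following.
\begin{itemize}
\item If $G_i$ misses $W_{i-1}$, apply Lemma~\ref{lem:exchange} to $S$ and $W=W_{i-1}$; condition (b)
holds since $W_{i-1}\supseteq Z_{i-1}$. Delete from $S$ the center given by the lemma.
\item If $G_i$ meets $W_{i-1}$, leave $S$ unchanged. As $G_i$ misses $Z_{i-1}$, it meets $B(S_1,r_1)$, and
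hence $p_i\in B(S_1,r_1+r_2)$.
\end{itemize}
Both kinds of step preserve the inequality. Let $\ell$ be the number of steps performed. At most $k_2$ of
them delete a center, so $B(S_1,r_1+r_2)$ contains at least $\ell-k_2$ of the points $p_1,\dots,p_\ell$.
At the end either $S=\emptyset$ or $W_\ell=X$, and in both cases the inequality reads $|W_\ell|\ge m$.
So $B(S_1,r_1)$ contains at least $m-|Z_\ell|$ points outside $Z_\ell$.
\end{proof}

\end{document}
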